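\documentclass[12pt,fleqn]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\alg}{\mathfrak A}
\newcommand{\algb}{\mathfrak B}
\newcommand{\algc}{\mathfrak C}
\newcommand{\PP}{\mathcal P}
\newcommand{\fin}{\mathit{fin}}
\newcommand{\ult}{\mathrm{ULT}}
\newcommand{\cantor}{2^{\omega}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\btu}{\mathbin{\triangle}}

\begin{document}

\title[A non-separable growth of $\omega$ supporting a measure]{A short construction of a non-separable growth of $\omega$ supporting a measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Borodulin-Nadzieja and \.Zuchowski that, in $\mathsf{ZFC}$, some compactification of $\omega$ has a non-separable remainder with a strictly positive measure. The remainder is the Stone space of the algebra of those subsets of the Cantor set which are limits of rapidly converging sequences of clopen sets. The measure is given by the asymptotic density.
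\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

By a \emph{growth} of $\omega$ we mean a space homeomorphic to $\gamma\omega\sm\omega$ for some compactification $\gamma\omega$ of the discrete space $\omega$. A compact space \emph{supports a measure} if some regular Borel probability measure on it gives positive mass to all nonempty open sets. Separable compact spaces have both properties, and it is not obvious that any other space does.

The first candidate is the Stone space of the Lebesgue measure algebra. It is a growth of $\omega$ under $\mathsf{CH}$, by Parovi\v{c}enko's theorem, but Dow and Hart \cite{DH} showed that it is not one under the Open Coloring Axiom. Bell \cite{Bell} found in $\mathsf{ZFC}$ a non-separable growth with the weaker property of being ccc. Drygier and Plebanek \cite{DP} obtained one supporting a measure from $\mathfrak b=\mathfrak c$, and asked whether an extra axiom is needed. The answer was given by Borodulin-Nadzieja and \.Zuchowski \cite{BZ} and by Borodulin-Nadzieja and Inamdar \cite{BI}.

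\begin{theorem}\label{general}
There is a non-separable growth of $\omega$ which supports a measure.
\end{theorem}

Three proofs appear in \cite{BZ}. The first is based on an almost disjoint family and gives the most precise result, \cite[Theorem 3.1]{BZ}: a non-$\sigma$-centered algebra of Borel sets on which the Lebesgue measure is strictly positive, together with an embedding into $\PP(\omega)/\fin$ that turns this measure into the asymptotic density. The second adapts a construction of Todor\v{c}evi\'c \cite{To} and gets the measure from Kelley's criterion; in \cite{BI} the same example is treated by forcing. The third shows that Bell's space supports a measure. Each of them starts from a family of generators, and much of the work goes into analysing their finite Boolean combinations.

In Section \ref{construction} we prove Theorem \ref{general}, in the precise form just described, without such an analysis. We define the whole algebra at once, as the family of sets that can be approximated by unions of cylinders of a given length with an error much smaller than the measure of one cylinder. Such approximations are eventually unique. This one observation gives both the strict positivity of the measure and the embedding into $\PP(\omega)/\fin$. Apart from Stone duality, the proof needs only the sum of a geometric series and the convergence of averages. In particular, it avoids Sikorski's extension criterion and Buck's theorem on densities, which are used in \cite{BZ}.

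Several ingredients come from earlier work. Open sets made of one cylinder from each level, and their coding by nodes of a tree, are taken from Bell's example as presented in \cite[Section 5]{BZ}. The comparison of the tail of such a set with a single cylinder also occurs there. Covering a sequence of ultrafilters by a set of small measure is the way non-separability is obtained in \cite{DP} and \cite[Section 3]{BZ}. What is added here is the use of the rate of approximation as the definition of the algebra, and the resulting argument by uniqueness. This condition is an analogue of Sarason's vanishing mean oscillation \cite{Sa}, which likewise makes averaging asymptotically multiplicative on bounded functions. Section \ref{bell}, which is not needed for the proof, shows how Bell's example fits into our scheme.

\section{Preliminaries}\label{preliminaries}

We write $E^\bullet$ for the class of a set $E\sub\omega$ in $\PP(\omega)/\fin$, and $\ult(\algb)$ for the Stone space of a Boolean algebra $\algb$. An algebra is \emph{$\sigma$-centered} if its nonzero elements can be covered by countably many ultrafilters, that is, if its Stone space is separable. It \emph{supports} a finitely additive probability measure $\mu$ if $\mu$ vanishes only at zero.

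Let $\algb$ be a subalgebra of $\PP(\omega)/\fin$. The Stone space of $\{E\sub\omega\colon E^\bullet\in\algb\}$ is a compactification of $\omega$, the integers being the principal ultrafilters, and its remainder is $\ult(\algb)$. A measure supported by $\algb$ can be viewed as a measure on the clopen subsets of $\ult(\algb)$, and then it extends to a regular Borel measure. The extension is positive on nonempty open sets, since the clopen sets form a base. So Theorem \ref{general} reduces to the following.

\begin{theorem}\label{general-bool}
Some subalgebra of $\PP(\omega)/\fin$ supports a measure and is not $\sigma$-centered.
\end{theorem}

For a finite binary sequence $s$ let $[s]$ be the set of its extensions in $\cantor$. The Lebesgue measure $\lambda$ on $\cantor$ is determined by $\lambda([s])=2^{-|s|}$. The \emph{asymptotic density} of $E\sub\omega$ is $d(E)=\lim_n |E\cap n|/n$, when this limit exists. It depends only on $E^\bullet$, so we also write $d(E^\bullet)$. ``Almost all'' means ``all but finitely many''.

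\section{Construction using rapid approximation}\label{construction}

Put $q_m=2^{m^2}$ for $m\in\omega$. A \emph{cell of level $m$} is a set $[s]$ with $|s|=m^2$. The cells of level $m$ partition $\cantor$ into $q_m$ sets of measure $1/q_m$. Let $\alg_m$ be the finite algebra of all unions of these cells; then $\alg_m\sub\alg_{m+1}$.

\begin{definition}
An \emph{approximation} of a set $A\sub\cantor$ is a sequence of sets $A_m\in\alg_m$ such that $\chi_{A_m}\to\chi_A$ pointwise (so that $A$ is Borel) and
\[ \lim_{m\to\infty} q_m\,\lambda(A\btu A_m)=0. \]
Let $\alg$ be the family of all sets which have an approximation.
\end{definition}

Every clopen set belongs to $\alg_m$ for almost all $m$, and hence to $\alg$.

\begin{theorem}\label{main}
The family $\alg$ is an algebra of Borel subsets of $\cantor$, and
\begin{itemize}
\item $\lambda$ is strictly positive on $\alg$,
\item $\alg$ is not $\sigma$-centered,
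\item $\alg$ admits a Boolean embedding $\Psi$ into $\PP(\omega)/\fin$ with $d(\Psi(A))=\lambda(A)$ for all $A\in\alg$.
\end{itemize}
\end{theorem}

Theorem \ref{general-bool} follows by taking the algebra $\Psi[\alg]$ with the measure $d$. The proof of Theorem \ref{main} consists of one lemma and three propositions.

\begin{lemma}\label{unique}
Let $(A_m)$ and $(B_m)$ be approximations of $A$ and $B$.
\begin{enumerate}
\item The sequences $(A_m^{\mathsf c})$ and $(A_m\cup B_m)$ are approximations of $A^{\mathsf c}$ and $A\cup B$.
\item If $\lambda(A\btu B)=0$, then $A_m=B_m$ for almost all $m$, and so $A=B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Pointwise limits respect complements and unions. Moreover, $A^{\mathsf c}\btu A_m^{\mathsf c}=A\btu A_m$ and $(A\cup B)\btu(A_m\cup B_m)\sub(A\btu A_m)\cup(B\btu B_m)$.

(2) For almost all $m$ we have
\[ \lambda(A_m\btu B_m)\le\lambda(A\btu A_m)+\lambda(B\btu B_m)<1/q_m, \]
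and the only element of $\alg_m$ of measure less than $1/q_m$ is the empty set. Passing to pointwise limits gives $A=B$.
\end{proof}

By (1), $\alg$ is an algebra. By (2) with $B=\emptyset$, the measure $\lambda$ is strictly positive on $\alg$. By (2) with $B=A$, any two approximations of a set agree in almost all terms.

\begin{proposition}\label{noncentered}
The algebra $\alg$ is not $\sigma$-centered.
\end{proposition}

\begin{proof}
Let $x_1,x_2,\ldots$ be ultrafilters on $\alg$. Each $x_i$ contains a cell $J_i$ of level $i$. Put $U=\bigcup_{i\ge1}J_i$ and $U_m=\bigcup_{1\le i\le m}J_i\in\alg_m$. The sets $U_m$ increase to $U$, and
\[ \lambda(U\sm U_m)\le\sum_{i>m}2^{-i^2}<\sum_{j\ge(m+1)^2}2^{-j}=\frac{4^{-m}}{q_m}. \]
Hence $U\in\alg$, and the case $m=0$ gives $\lambda(U)<1$. Thus $U^{\mathsf c}$ is a nonempty element of $\alg$. It is disjoint from every $J_i$, so it belongs to no $x_i$.
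\end{proof}

We turn to the embedding. Let $(I_n)_{n\in\omega}$ be any list of cells in which every cell occurs at least once and only finitely many times, and let $\ell(n)$ be the level of $I_n$. For $A\in\alg$ with an approximation $(A_m)$ define
\[ \Psi(A)=E^\bullet,\quad\text{where}\quad E=\{n\in\omega\colon I_n\sub A_{\ell(n)}\}. \]

\begin{proposition}\label{embedding}
The map $\Psi\colon\alg\to\PP(\omega)/\fin$ is a well-defined Boolean embedding.
\end{proposition}

\begin{proof}
Another approximation of $A$ differs from $(A_m)$ in finitely many terms, so it changes $E$ only by a finite set. Since $I_n$ is an atom of $\alg_{\ell(n)}$, Lemma \ref{unique}(1) shows that $\Psi$ preserves complements and unions. If $E$ is finite, then $A_m=\emptyset$ for almost all $m$, and so $A=\emptyset$.
\end{proof}

This already proves Theorems \ref{general-bool} and \ref{general}. To obtain the density we choose the list suitably. A \emph{round of level $m$} is a list of the $q_m$ cells of level $m$, each taken once. Let $(I_n)$ consist of $q_1$ rounds of level $0$, followed by $q_2$ rounds of level $1$, then $q_3$ rounds of level $2$, and so on.

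\begin{proposition}\label{transfer}
For this list, $d(\Psi(A))=\lambda(A)$ for every $A\in\alg$.
\end{proposition}

\begin{proof}
Let $(A_m)$ and $E$ be as above. Say that the $k$-th round has level $m_k$ and occupies the positions in $[N_k,N_{k+1})$. The proportion of these positions that lie in $E$ is exactly $\lambda(A_{m_k})$, which tends to $\lambda(A)$. Averaging over the rounds we get
\[ |E\cap N_k|/N_k\to\lambda(A). \]
A round of level $m\ge1$ has length $q_m$ and is preceded by $q_m$ rounds of length $q_{m-1}$. Hence $N_{k+1}/N_k\le 1+1/q_{m_k-1}$ whenever $m_k\ge1$, and so $N_{k+1}/N_k\to1$. For $0<N_k\le n<N_{k+1}$ we have
\[ \frac{|E\cap N_k|}{N_{k+1}}\le\frac{|E\cap n|}{n}\le\frac{|E\cap N_{k+1}|}{N_k}, \]
and both bounds tend to $\lambda(A)$.
\end{proof}

The proof of Theorem \ref{main} is complete.

\section{Relation to Bell's construction}\label{bell}

Let $X=\prod_{n\in\omega}\{0,\ldots,n+1\}$, let $\lambda$ now be the product of the uniform measures, and let $T$ be the tree of finite initial segments of points of $X$. For each sequence $\pi$ in $T$ with $|\pi(n)|=n+1$ for all $n$, put
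\[ C_\pi=\{s\in T\colon \pi(n)\sub s\text{ for some }n\},\qquad V_\pi=\bigcup_{n\in\omega}[\pi(n)]\sub X. \]
Bell's algebra $\algb$ is the subalgebra of $\PP(T)/\fin$ generated by the classes $C_\pi^\bullet$. Let $\algc$ be the algebra generated by the sets $V_\pi$. The isomorphism and the strict positivity in the next statement are the results of \cite[Section 5]{BZ}.

\begin{proposition}
The algebra $\algb$ is isomorphic to $\algc$, and $\algc$ supports $\lambda$. Moreover, $\algc$ has an embedding into $\PP(\omega)/\fin$ which takes $\lambda$ to $d$.
\end{proposition}

\begin{proof}
Take as cells of level $m$ the sets $[s]$ with $s\in T$, $|s|=m$, and let $q_m=(m+1)!$. Define $\alg$ as before. Lemma \ref{unique} and Propositions \ref{embedding} and \ref{transfer} remain valid, since their proofs use only that each level is a partition into $q_m$ cells of equal measure and that $q_m\to\infty$. The sets $V_{\pi,m}=\bigcup_{n<m}[\pi(n)]$ increase to $V_\pi$, and
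\[ q_m\,\lambda(V_\pi\sm V_{\pi,m})\le(m+1)!\sum_{j\ge m+2}\frac1{j!}\le\frac{2}{m+2}. \]
So $\algc\sub\alg$, which gives the strict positivity and the required embedding.

Now apply Proposition \ref{embedding} to a list in which each cell occurs once, and identify the positions in this list with the nodes of $T$. For $|s|=m$ we have $[s]\sub V_{\pi,m}$ if and only if $s\in C_\pi$. The resulting embedding therefore sends $V_\pi$ to $C_\pi^\bullet$, and so it maps $\algc$ onto $\algb$.
\end{proof}

\end{document}
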